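\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\CC}{\mathcal C}

\title{Koszul cycles, missing faces, and lower bound theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nevo attached numbers $g^{(i)}_k$ to a simplicial $(d-1)$-sphere and conjectured that they are nonnegative if all missing faces of the sphere have dimension at most $i$. The case $i=d$ is the Generalized Lower Bound Inequality, and the case $i=1$ is Gal's conjecture. We prove that $g^{(i)}_k\geq 0$ whenever $i\geq 2k+\log_2 d$. For all $i\geq\max(5,\log_2 d)$, we determine the minimum number of edges of such a sphere with a given number of vertices, and we show that its graph is generically rigid in dimension $d+\lfloor (d-3)/i\rfloor$. The proof combines the duality between missing faces and socles with a squaring operation on Koszul cycles in characteristic two.
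\end{abstract}

\section{Introduction}

How few faces can a simplicial sphere have if its dimension and number of vertices are given and its missing faces are required to be small? With no condition on missing faces, the Lower Bound Theorem \cite{Barnette,Kalai} gives the answer. In particular, for $d\geq 3$, a $(d-1)$-sphere with $n$ vertices has at least $dn-\binom{d+1}{2}$ edges. For $d\geq 4$, the minimizers are the stacked spheres, each of which has a missing face of dimension at least $d-1$. Forbidding large missing faces should therefore raise the bound.

Nevo \cite{Nevo} made this expectation precise. Let $\CC(i,d)$ be the class of $\F_2$-homology $(d-1)$-spheres all of whose missing faces have dimension at most $i$. (Definitions are collected in Section 2.) Write $[a]_t=1+t+\cdots+t^{a-1}$, and set
\[
P_{d,i}(t)=[i+1]_t^{\,q}\,[\rho+1]_t,\qquad\text{where } d=qi+\rho,\quad 0\leq\rho<i.
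\]
By the Dehn--Sommerville relations, the $h$-polynomial of a homology $(d-1)$-sphere $\Delta$ has a unique expansion
\begin{equation}\label{eq:expansion}
h(\Delta,t)=\sum_{k=0}^{\lfloor d/2\rfloor} g^{(i)}_k(\Delta)\,t^kP_{d-2k,i}(t).
\end{equation}

\begin{conjecture}[{\cite[Conjecture 1.5]{Nevo}}]\label{conj:Nevo}
If $\Delta\in\CC(i,d)$, then $g^{(i)}_k(\Delta)\geq 0$ for all $k$.
\end{conjecture}

The two ends of this conjecture are theorems. For $i\geq d$, the numbers $g^{(i)}_k$ are the usual $g$-numbers, which are nonnegative by the $g$-theorem \cite{Stanley80,Adiprasito,PP,KX}. For $i=1$, they are Gal's $\gamma$-numbers \cite{Gal}, whose nonnegativity was proved very recently by Choi \cite{Choi}; see also Adiprasito and Hakavuori \cite{AH}. For intermediate values of $i$, Goff, Klee, and Novik \cite{GKN} found the smallest face numbers when the number of vertices is not prescribed, and Novik and Zheng \cite{NZ} established lower bounds on the ordinary $g$-numbers.

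Our main result proves Nevo's inequalities in a range where $d$ may be exponentially large in $i$.

\begin{theorem}\label{thm:main}
Let $\Delta\in\CC(i,d)$ and $1\leq k\leq d/2$. If
\begin{equation}\label{eq:range}
d<2k+\big(2^{\,i-2k+2}-2\big)\,i,
\end{equation}
then $g^{(i)}_k(\Delta)\geq 0$. In particular, this holds whenever $i\geq 2k+\log_2 d$.
\end{theorem}

The case $k=2$ is the Lower Bound Theorem for edges in the class $\CC(i,d)$. As in Kalai's treatment of the classical bound \cite{Kalai}, it comes with a rigidity statement. Here, however, the graph is rigid in a dimension that can be much larger than $d$.

\begin{corollary}\label{cor:edges}
Let $4\leq d\leq 3+(2^{i-2}-2)i$; for instance, let $d\geq 4$ and $i\geq\max(5,\log_2 d)$. Put $D=d+\lfloor (d-3)/i\rfloor$. If $\Delta\in\CC(i,d)$ has $n$ vertices, then the graph of $\Delta$ is generically rigid in $\R^D$, and
\[
f_1(\Delta)\geq Dn-\binom{D+1}{2}+\varepsilon,
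\]
where $\varepsilon=1$ if $i$ divides $d-2$, and $\varepsilon=0$ otherwise. This bound is attained for every $n$ that occurs as the number of vertices of a sphere in $\CC(i,d)$.
\end{corollary}

For example, if $d=1003$ and $i=10$, then $D=1103$. The minimum is attained by Nevo's spheres $S(i,d,n)$, which are joins of boundaries of simplices with one stacked sphere. They also minimize the numbers of faces of higher dimension, as far as Theorem \ref{thm:main} reaches.

\begin{corollary}\label{cor:faces}
Under the assumptions of Theorem \ref{thm:main}, if $\Delta$ has $n$ vertices, then $f_j(\Delta)\geq f_j(S(i,d,n))$ for all $j\leq k-1$.
\end{corollary}

We do not prove Conjecture \ref{conj:Nevo} in full. Theorem \ref{thm:main} says nothing about $k>i/2$, and the sharp bound on edges is not obtained for $2\leq i<\max(5,\log_2 d)$, apart from the pairs covered by Corollary \ref{cor:edges}. Since $\CC(i,d)\subseteq\CC(i+1,d)$, we do get a weaker bound for those $i$. For $d\geq 4$ and any $i$, the graph of a sphere in $\CC(i,d)$ is generically rigid in dimension
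\[
d+\big\lfloor (d-3)/\max(i,5,\lceil\log_2 d\rceil)\big\rfloor.
\]
For flag spheres, rigidity beyond dimension $d$ was proposed by Chudnovsky and Nevo \cite{CN}.

The starting point of the proof is an idea of Murai, Novik, and Zheng \cite{MNZ}, which builds on work of Migliore and Nagel \cite{MN,Nagel}. They consider the face ring of a sphere modulo $d+1$ linear forms. Using the Gorenstein symmetry of graded Betti numbers, they show that in low degrees the socle of this quotient counts large missing faces. To compare the quotient with the face ring, they need the Lefschetz property.

We use the same symmetry with more than $d+1$ forms. No Lefschetz theorem is available there, so we replace the quotient by the Koszul complex $X$ of the forms, and the socle by its derived version. The symmetry then gives a vanishing statement unconditionally (Proposition \ref{prop:socle}). From it we \emph{deduce} that the forms behave as a regular sequence in low degrees (Theorem \ref{thm:vanishing}). The deduction differentiates the square of a Koszul cycle with respect to the coefficients of the forms. Differentiating squares in characteristic two is the method of Papadakis and Petrotou \cite{PP}. The new step is to apply it to all the homology of $X$, so that an obstruction in homological degree $p$ produces one in homological degree at least $2p$.

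Section 2 contains the background. In Section 3, we state the vanishing theorem for $X$ and bound the derived socle. Section 4 constructs the squaring operation and proves the vanishing theorem. Theorem \ref{thm:main} and its corollaries are derived in Section 5.

\section{Preparing the ground}

\subsection{Spheres and missing faces}

Let $\Delta$ be a $(d-1)$-dimensional simplicial complex with vertex set $\{1,\dots,n\}$. A \emph{missing face} of $\Delta$ is an inclusion-minimal set of vertices $F$ that is not a face; its dimension is $|F|-1$. We call $\Delta$ an \emph{$\F_2$-homology sphere} if the link of each face $F$, including $F=\emptyset$, has the $\F_2$-homology of a sphere of dimension $d-1-|F|$. Triangulated spheres, and in particular boundaries of simplicial polytopes, are of this kind.

The number of $j$-dimensional faces of $\Delta$ is $f_j(\Delta)$, and
\[
h(\Delta,t)=\sum_{j=0}^d h_j(\Delta)t^j=\sum_{j=0}^d f_{j-1}(\Delta)\,t^j(1-t)^{d-j}.
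\]
Each $f_{j-1}$ is a nonnegative linear combination of $h_0,\dots,h_j$. The coefficient of $t^k$ in a power series $H$ is denoted by $[t^k]H$. Comparing linear terms in \eqref{eq:expansion} gives $g^{(i)}_1(\Delta)=n-d-\lceil d/i\rceil$.

We now recall the extremal examples from \cite{Nevo}. Let $d\geq 2$ and $b=n-d-\lceil d/i\rceil\geq 0$. Write $d=qi+\rho$, this time with $2\leq\rho\leq i+1$. Let $S(i,d,n)$ be the join of $q$ copies of the boundary of an $i$-simplex with a stacked $(\rho-1)$-sphere on $n-q(i+1)$ vertices.

If $\rho\leq i$, the stacked factor has $\rho+1+b$ vertices and $h$-polynomial $[\rho+1]_t+bt[\rho-1]_t$. If $\rho=i+1$, it has $\rho+2+b$ vertices, so it is not the boundary of a simplex, and its $h$-polynomial is $[i+1]_t[2]_t+bt[i]_t$. In both cases its missing faces have dimension at most $i$. Hence $S(i,d,n)\in\CC(i,d)$ and
\begin{equation}\label{eq:extremal}
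h(S(i,d,n),t)=P_{d,i}(t)+b\,t\,P_{d-2,i}(t).
\end{equation}

\subsection{Face rings and their Betti numbers}

Let $K$ be a field of characteristic two, $R=K[x_1,\dots,x_n]$, and $\m=(x_1,\dots,x_n)$. For $\Delta\in\CC(i,d)$, let $M=R/I_\Delta$ be the face ring, where $I_\Delta$ is generated by the squarefree monomials of the missing faces. The ring $M$ is Gorenstein of Krull dimension $d$, and its Hilbert series is $h(\Delta,t)/(1-t)^d$. Any $d$ generic linear forms are a regular sequence on $M$. We refer to \cite{BH,Stanley96} for these facts.

We need two properties of the graded Betti numbers $\beta_{p,w}=\dim_K\Tor^R_p(K,M)_w$. The first is the Gorenstein symmetry $\beta_{p,w}=\beta_{n-d-p,\,n-w}$. The second follows from the Taylor resolution \cite{HH}: since $I_\Delta$ is generated by monomials of degree at most $i+1$, we have $\beta_{p,w}=0$ for $w>p(i+1)$. Applied to $\beta_{n-d,n}=1$, this gives
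\begin{equation}\label{eq:vertices}
n\geq d+\lceil d/i\rceil.
\end{equation}
Self-duality of the Koszul resolution of $K$ yields $\Ext^p_R(K,M)_{-w}\cong\Tor^R_{n-p}(K,M)_{n-w}$. By the symmetry, this space has dimension $\beta_{p-d,w}$. Therefore
\begin{equation}\label{eq:ext}
\Ext^p_R(K,M)_{-w}\neq 0\quad\Longrightarrow\quad w\leq (p-d)(i+1).
\end{equation}
We will also use that every power of $\m$ has a linear resolution.

\subsection{Complexes and rows}

All complexes are bounded and have an internal grading, which the differential preserves. The differential lowers the homological degree by one. The shift $Y[1]$ is given by $Y[1]_j=Y_{j-1}$, with internal degrees unchanged. Tensor products are over $R$. Since the characteristic is two, there are no signs.

As in a Betti table, we say that an element of homological degree $j$ and internal degree $j+s$ lies in \emph{row} $s$. A complex $Y$ is \emph{$(p,s)$-acyclic} if
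\[
H_j(Y)_{j+s'}=0\qquad\text{for all } j\geq p \text{ and } s'\leq s.
\]
A complex $L$ of finitely generated free $R$-modules has \emph{type $(a,b)$} if it has a homogeneous basis whose elements lie in homological degrees $\leq -a$ and in rows $\geq b$. Types add under tensor products.

\begin{lemma}\label{lem:rows}
\begin{enumerate}
\item[(1)] A complex that has a finite filtration with $(p,s)$-acyclic quotients is $(p,s)$-acyclic.
\item[(2)] If $0\to Y'\to Y\to Y''\to 0$ is exact and both $Y$ and $Y'[1]$ are $(p,s)$-acyclic, then so is $Y''$.
\item[(3)] If $Y$ is a $(p,s)$-acyclic complex of $R$-modules and $L$ has type $(a,b)$, then $Y\otimes L$ is $(p-a,s+b)$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the long exact homology sequence. They hold for complexes of graded abelian groups. For (3), filter $L$ by homological degree. The quotients of the induced filtration of $Y\otimes L$ are direct sums of copies of $Y$, in which homological degrees are lowered by at least $a$ and rows are raised by at least $b$. Now apply (1).
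\end{proof}

\section{Generic forms and the derived socle}

Throughout Sections 3 and 4, we fix $\Delta\in\CC(i,d)$ and integers $c\geq 1$ and $1\leq m\leq i$. Put $r=d+c$, $m_1=\cdots=m_{r-1}=1$, and $m_r=m$. For $1\leq a\leq r$, let
\[
\theta_a=\sum_{\mu} z_{a,\mu}\,\mu,
\]
where $\mu$ runs over the monomials of degree $m_a$ in $x_1,\dots,x_n$ and the $z_{a,\mu}$ are independent indeterminates. We take $K$ to be the field of rational functions in all $z_{a,\mu}$ over $\F_2$.

The Koszul complex of $\theta_1,\dots,\theta_r$ on $M$ is the commutative ring
\[
X=M[e_1,\dots,e_r]/(e_1^2,\dots,e_r^2),\qquad\text{with differential}\quad \partial=\sum_{a=1}^r\theta_a\iota_a,
\]
where $\iota_a$ is the partial derivative with respect to $e_a$. The element $e_a$ has homological degree $1$ and internal degree $m_a$. For a set $A$ of indices we write $e_A=\prod_{a\in A}e_a$, and similarly for other indexed families. Since $\theta_1,\dots,\theta_d$ is a regular sequence on $M$,
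\begin{equation}\label{eq:top}
H_j(X)=0\qquad\text{for } j>c.
\end{equation}

All results of the introduction will be derived from the following statement.

\begin{theorem}\label{thm:vanishing}
Let $k\geq 1$, and assume that
\[
2k\leq d+m-(c-1)i\qquad\text{and}\qquad c<2^{\,i-2k+2}.
\]
Then $X$ is $(1,k-1)$-acyclic. Consequently,
\begin{equation}\label{eq:count}
\dim_K\big(M/(\theta_1,\dots,\theta_r)\big)_k=[t^k]\ h(\Delta,t)\,(1-t)^{c-1}(1-t^m).
\end{equation}
\end{theorem}

In this section we prove the part of the argument that involves missing faces. Define
\[
\sigma(j)=d+m-1-(c-j)\,i.
\]
Let $F_a$ be the minimal free resolution of $R/\m^{m_a}$, and let $G_a=\Hom_R(F_a,R)(-m_a)$, placed in homological degrees $0,-1,\dots,-n$. When $m_a=1$, the complex $X\otimes G_a$ is, up to a shift of internal degrees, the derived socle $\mathrm{RHom}_R(K,X)$.

\begin{proposition}\label{prop:socle}
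For all $a$ and all integers $p$, the complex $X\otimes G_a$ is $(p,\sigma(p))$-acyclic.
\end{proposition}

\begin{proof}
Let $F$ be the Koszul resolution of $K$, and let $Z=\Hom_R(F,X)$. We first show that $H_j(Z)$ is concentrated in rows $\geq\sigma(j)$.

Filtering $X$ by homological degree gives a filtration of $Z$ whose quotients are direct sums of the complexes $\Hom_R(F,Me_A)$. The $j$th homology of such a complex is $\Ext_R^{|A|-j}(K,M)\,e_A$. By \eqref{eq:ext}, the row of any nonzero homogeneous element of this module is at least
\[
\sum_{b\in A}m_b-(|A|-j-d)(i+1)-j\;=\;d(i+1)+ji-\sum_{b\in A}(i+1-m_b).
\]
All terms of the last sum are positive, so the right-hand side is smallest for $A=\{1,\dots,r\}$. Its value is then $d(i+1)+ji-ri+m-1=\sigma(j)$, as claimed.

Now $X\otimes G_a=\Hom_R(F_a,X)(-m_a)$, and $R/\m^{m_a}$ has a finite filtration with quotients $K(-w)$, where $0\leq w<m_a$. In the associated long exact sequences, such a quotient contributes the homology of $Z(w-m_a)$. This is the homology of $Z$ with rows raised by $m_a-w\geq 1$. Thus $H_j(X\otimes G_a)$ is concentrated in rows $>\sigma(j)$. The statement follows because $\sigma$ is increasing.
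\end{proof}

\begin{remark}
For $c=m=1$ we have $\sigma(0)=d-i$. This agrees with \cite[Proposition 3.2]{MNZ}, where socle elements of small degree $k$ correspond to missing faces of dimension $d-k$.
\end{remark}

\section{Squaring a Koszul cycle}

Theorem \ref{thm:vanishing} will follow by iterating the next proposition.

\begin{proposition}\label{prop:doubling}
Let $p\geq 1$ and $s$ be integers with $2s<\sigma(p)$. If $X$ is $(2p,2s+p)$-acyclic, then $X$ is $(p,s)$-acyclic.
\end{proposition}

We build a larger complex $E$ and attach to each cycle $\alpha$ of $X$ a cycle $\zeta(\alpha)$ of $E$ that is quadratic in $\alpha$. We show that $\alpha$ is a boundary if $\zeta(\alpha)$ is. Proposition \ref{prop:socle} will then force $\zeta(\alpha)$ to be a boundary.

Introduce new commuting variables $u_a$, one for each form $\theta_a$, and $v_{a,\mu}$, one for each coefficient $z_{a,\mu}$. Let $J_a$ be the ideal generated by $u_a$ and all $v_{a,\mu}$ with this value of $a$, and set
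\[
E=X[u,v]\big/(J_1^2+\cdots+J_r^2).
\]
The variable $u_a$ has homological degree $0$ and internal degree $m_a$. The variable $v_{a,\mu}$ has homological degree $-1$ and internal degree $0$.

Let $\gamma_a$ be the $\F_2$-linear derivation of $E$ given by
\[
\gamma_a(e_a)=u_a,\qquad \gamma_a(z_{a,\mu})=v_{a,\mu},\qquad \gamma_a(u_a)=\sum_\mu \mu\,v_{a,\mu},
\]
and equal to zero on all other variables $x,z,e,u,v$. On $K$ it is defined by the quotient rule. It is well defined on $E$ because it kills the monomial generators of $I_\Delta$ and the squares $e_b^2$, and it preserves each $J_b$. Note that $\gamma_a(E)\subseteq J_a$. Put
\[
\partial_a=\theta_a\iota_a,\qquad \nabla_a=\partial_a+\gamma_a,\qquad \nabla=\nabla_1+\cdots+\nabla_r.
\]
These are derivations of $E$ of homological degree $-1$ and internal degree $0$.

In characteristic two, commutators and squares of derivations are again derivations, so their vanishing can be checked on the variables. In this way we see that $\partial_a$ and $\gamma_a$ commute with $\partial_b$ and $\gamma_b$ for $a\neq b$, and that $\partial_a^2=0$. Also $\nabla_a^2=0$; the only nontrivial check is
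\[
\nabla_a^2(e_a)=\nabla_a(\theta_a+u_a)=\sum_\mu\mu\,v_{a,\mu}+\sum_\mu\mu\,v_{a,\mu}=0.
\]
Hence $\nabla^2=0$, and $(E,\nabla)$ is a complex of graded $\F_2$-vector spaces. We also record that
\begin{equation}\label{eq:commute}
\nabla_a\gamma_a=\nabla_a(\nabla_a+\partial_a)=\nabla_a\partial_a=\gamma_a\partial_a.
\end{equation}

Let $j\geq 1$, and let $\alpha=\sum_{|A|=j}y_Ae_A$, with $y_A\in M$, be a cycle of $X$ of internal degree $w$. For $B\subseteq\{1,\dots,r\}$, put $\alpha_B=\gamma_B(\alpha)$, where $\gamma_B=\prod_{a\in B}\gamma_a$. For $S=\{a_1<a_2<\cdots<a_j\}$, put $S'=\{a_1,a_3,\dots\}$ and $S''=\{a_2,a_4,\dots\}$. Define
\[
\zeta(\alpha)=\sum_{|S|=j}\alpha_{S'}\,\alpha_{S''}.
\]
This element has homological degree $j$ and internal degree $2w$. The alternating pattern is borrowed from Steenrod's cup-$i$ products \cite{Steenrod}. Such products, and sums over interlacing pairs, also play a role in \cite{Choi,AH}.

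\begin{lemma}\label{lem:cycle}
The element $\zeta(\alpha)$ is a cycle of $E$.
\end{lemma}

\begin{proof}
If $a\in B$, then $\nabla_a\gamma_B=\gamma_B\partial_a$ by \eqref{eq:commute}. If $a\notin B$, then $\nabla_a\gamma_B=\gamma_B\partial_a+\gamma_{B\cup a}$. Summing over $a$ and using $\partial\alpha=0$, we get
\[
\nabla\alpha_B=\sum_{a\notin B}\alpha_{B\cup a}.
\]
Moreover, $\alpha_B\alpha_C=0$ if $B$ and $C$ share an element $a$, since both factors then lie in $J_a$. Thus
\[
\nabla\zeta(\alpha)=\sum_{|S|=j}\ \sum_{a\notin S}\big(\alpha_{S'\cup a}\,\alpha_{S''}+\alpha_{S'}\,\alpha_{S''\cup a}\big).
\]

Fix $U=\{b_0<b_1<\cdots<b_j\}$ and collect the terms with $S\cup a=U$. Each has the form $\alpha_B\alpha_{U\setminus B}$ and depends only on the unordered partition $\{B,U\setminus B\}$. For $1\leq l\leq j$, let $\tau_l$ be the term of the partition in which $b_{l-1},b_l$ is the only pair of consecutive elements lying in the same part. Let $\tau_0=\tau_{j+1}$ be the term of the alternating partition.

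For $a=b_l$, the set $U\setminus b_l$ is partitioned alternately, and $b_l$ is added to either part. The two resulting terms are $\tau_l$ and $\tau_{l+1}$. So $U$ contributes $\sum_{l=0}^j(\tau_l+\tau_{l+1})=0$.
\end{proof}

\begin{lemma}\label{lem:detect}
If $\zeta(\alpha)$ is a boundary in $E$, then $\alpha$ is a boundary in $X$.
\end{lemma}

\begin{proof}
Let $X^{[2]}$ be the Koszul complex of $\theta_1^2,\dots,\theta_r^2$ on $M$, with basis again denoted by $e_A$. It suffices to construct additive chain maps $\pi:E\to X^{[2]}$ and $\psi:X^{[2]}\to X$ such that $\psi\pi(\zeta(\alpha))=\alpha$.

The ideal generated by all $v_{a,\mu}$ is stable under every $\gamma_a$ and $\partial_a$. Modulo this ideal, $\gamma_a=u_a\iota_a$, and $\nabla=\sum_a(\theta_a+u_a)\iota_a$ is $M$-linear. The quotient complex is the tensor product over $M$ of $r$ free complexes. The $a$th one has basis $1,u_a,e_a,u_ae_a$, with $\nabla e_a=\theta_a+u_a$ and $\nabla(u_ae_a)=\theta_au_a$. The assignment
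\[
1\mapsto 1,\qquad u_a\mapsto\theta_a,\qquad e_a\mapsto 0,\qquad u_ae_a\mapsto e_a
\]
is a chain map from this factor to the Koszul complex of $\theta_a^2$. Let $\pi$ be the quotient map followed by the tensor product of these maps. Explicitly, $\pi(u_Se_A)=\theta_{S\setminus A}\,e_A$ if $A\subseteq S$, and $\pi(u_Se_A)=0$ otherwise.

Modulo the $v_{a,\mu}$, we have $\alpha_{S'}\alpha_{S''}=u_S\,(\iota_{S'}\alpha)(\iota_{S''}\alpha)$. The product $(\iota_{S'}\alpha)(\iota_{S''}\alpha)$ is a combination of the $e_A$ with $|A|=j=|S|$, so only its $e_S$-term survives $\pi$. The first factor involves no $e_a$ with $a\in S'$, and the second involves no $e_a$ with $a\in S''$. The $e_S$-term is therefore $(y_Se_{S''})(y_Se_{S'})$. It follows that
\[
\pi(\zeta(\alpha))=\sum_{|S|=j}y_S^2\,e_S.
\]

For $\psi$ we use the Frobenius splitting of face rings, which goes back to Hochster and Roberts \cite{HR}. Choose a $K^2$-linear projection of $K$ onto its subfield of squares $K^2$, and let $\psi_0:K\to K$ be this projection followed by the square root. Define an additive map $\psi:R\to R$ by $\psi(\lambda x^{\nu})=\psi_0(\lambda)x^{\nu/2}$ if all entries of $\nu$ are even, and $\psi(\lambda x^\nu)=0$ otherwise. Then $\psi(1)=1$ and $\psi(y^2y')=y\,\psi(y')$ for all $y,y'\in R$. Since $x^{\nu/2}$ and $x^\nu$ have the same support, $\psi$ preserves $I_\Delta$ and descends to $M$. Applied to coefficients, it gives a chain map $X^{[2]}\to X$ that sends $\sum y_S^2e_S$ to $\alpha$.
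\end{proof}

To compute the homology of $E$, we filter it. Let $P_a$ be the two-term free complex
\[
R\,u_a\longrightarrow\bigoplus_\mu R\,v_{a,\mu},\qquad u_a\longmapsto\sum_\mu\mu\,v_{a,\mu}.
\]
As a module, $E$ is the direct sum, over all $S\subseteq\{1,\dots,r\}$, of
\[
E_S=X\otimes\bigotimes_{a\in S}P_a.
\]
If $a\notin S$, then $\gamma_a$ maps $E_S$ to $E_{S\cup a}$. If $a\in S$, then the terms of $\gamma_a$ that differentiate $e_a$ or a coefficient land in $J_a^2=0$, so $\gamma_a$ acts on $E_S$ as the differential of $P_a$. Hence the sums $E_{\geq l}=\bigoplus_{|S|\geq l}E_S$ are subcomplexes of $E$. The quotient $E_{\geq l}/E_{\geq l+1}$ is the direct sum of the tensor product complexes $E_S$ with $|S|=l$. By construction, $\zeta(\alpha)\in E_{\geq j}$.

\begin{lemma}\label{lem:ES}
Under the assumptions of Proposition \ref{prop:doubling}, if $|S|\geq p$, then $E_S$ is $(p,2s+|S|)$-acyclic.
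\end{lemma}

\begin{proof}
Since $\m^{m_a}$ has a linear resolution, the basis element of $G_a$ in homological degree $0$ lies in row $m_a$, and all other basis elements lie in row $1$. The first differential of $G_a$ is that of $P_a$. Thus $P_a=G_a/G'_a$, where $G'_a$ is the part of $G_a$ in homological degrees $\leq -2$. Put $C_a=G'_a[1]$. Then $P_a$ has type $(0,1)$ and $C_a$ has type $(1,0)$.

Write $S=\{a_1,\dots,a_N\}$. For $0\leq b\leq p$, let
\[
Y_b=X\otimes C_{a_1}\otimes\cdots\otimes C_{a_b}\otimes P_{a_{b+1}}\otimes\cdots\otimes P_{a_N}.
\]
We show by descending induction on $b$ that $Y_b$ is $(p,2s+N)$-acyclic. This suffices, since $Y_0=E_S$.

The complex $Y_p$ is the tensor product of $X$, which is $(2p,2s+p)$-acyclic, with a complex of type $(p,N-p)$. So the case $b=p$ follows from Lemma \ref{lem:rows}(3).

Let $b<p$, and let $W$ be obtained from $Y_b$ by replacing $P_{a_{b+1}}$ with $G_{a_{b+1}}$. The sequence $0\to G'_a\to G_a\to P_a\to 0$ splits in each homological degree. Hence there is an exact sequence $0\to W'\to W\to Y_b\to 0$ with $W'[1]=Y_{b+1}$.

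The complex $W$ is the tensor product of $X\otimes G_{a_{b+1}}$ with a complex of type $(b,N-b-1)$. By Proposition \ref{prop:socle}, applied with $p+b$, and by Lemma \ref{lem:rows}(3), it is $(p,\sigma(p+b)+N-b-1)$-acyclic. Since
\[
\sigma(p+b)=\sigma(p)+bi\geq 2s+1+b,
\]
the complex $W$ is $(p,2s+N)$-acyclic. Lemma \ref{lem:rows}(2) completes the inductive step.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:doubling}]
Let $\alpha$ be a cycle of $X$ of homological degree $j\geq p$ that lies in a row $s'\leq s$. By Lemma \ref{lem:cycle}, $\zeta(\alpha)$ is a cycle of $E_{\geq j}$. It has homological degree $j$ and internal degree $2(j+s')$, so it lies in row $2s'+j$. By Lemmas \ref{lem:ES} and \ref{lem:rows}(1), the complex $E_{\geq j}$ is $(p,2s+j)$-acyclic. Therefore $\zeta(\alpha)$ is a boundary, and by Lemma \ref{lem:detect} so is $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
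For $l\geq 0$, put $s_l=2^l(k-1)+l\,2^{l-1}$. Then $s_0=k-1$ and $s_{l+1}=2s_l+2^l$. We prove by descending induction on $l$ that $X$ is $(2^l,s_l)$-acyclic.

If $2^l>c$, this holds by \eqref{eq:top}. Suppose that $2^l\leq c$, so that $l\leq i-2k+1$. By Proposition \ref{prop:doubling}, it is enough to check that $2s_l<\sigma(2^l)$. The first assumption of the theorem says that $2k-2<\sigma(1)$. Using $l\,2^l\leq(l+1)(2^l-1)$, we obtain
\begin{align*}
2s_l&=(2k-2)+(2^l-1)(2k-2)+l\,2^l\\
&<\sigma(1)+(2^l-1)(2k-1+l)\\
&\leq\sigma(1)+(2^l-1)\,i=\sigma(2^l).
\end{align*}
This completes the induction, and $l=0$ gives the first assertion.

In particular, $H_j(X)_k=0$ for all $j\geq 1$. So $\dim_K H_0(X)_k$ equals the Euler characteristic of $X$ in internal degree $k$, which is the right-hand side of \eqref{eq:count}.
\end{proof}

\begin{remark}
The proof does not use the $g$-theorem. For $c=m=1$, a single application of Proposition \ref{prop:doubling}, with $p=1$ and $2s<d$, recovers the known weak Lefschetz property of generic Artinian reductions in characteristic two \cite{PP,KX}.
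\end{remark}

\begin{example}\label{ex:cross}
The second assumption of Theorem \ref{thm:vanishing} cannot simply be omitted. Let $\Delta$ be the boundary of the $4$-dimensional cross-polytope, so that $d=4$ and $i=1$. Take $c=k=2$ and $m=1$. The first assumption holds, but $[t^2](1+t)^4(1-t)^2=-1$, so \eqref{eq:count} fails.
\end{example}

\section{Nevo's inequalities and rigidity in higher dimensions}

It remains to recognize $g^{(i)}_k$ as the right-hand side of \eqref{eq:count}.

\begin{lemma}\label{lem:coefficient}
Let $\Delta$ be a homology $(d-1)$-sphere, and let $2\leq 2k\leq\min(i,d)$. Write $d-2k=qi+\rho$ with $0\leq\rho<i$, and put $m=i-\rho$. Then
\[
g^{(i)}_k(\Delta)=[t^k]\ h(\Delta,t)\,(1-t)^{q+1}(1-t^m).
\]
\end{lemma}

\begin{proof}
For $0\leq b\leq k$, put $T_b=P_{d-2k+2b,i}(t)\,(1-t)^{q+1}(1-t^m)$. By \eqref{eq:expansion}, the right-hand side of the asserted formula equals $\sum_{b=0}^k g^{(i)}_{k-b}(\Delta)\,[t^b]T_b$. Since $[t^0]T_0=1$, we must show that $[t^b]T_b=0$ for $1\leq b\leq k$. We may compute modulo $t^{i+1}$, where $(1-t)[i+1]_t\equiv 1$.

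If $2b<m$, then $\rho+2b<i$, and $T_b\equiv(1-t^{\rho+2b+1})(1-t^m)$. Both exponents exceed $b$, so $[t^b]T_b=0$.

If $2b\geq m$, then $d-2k+2b=(q+1)i+(2b-m)$ with $0\leq 2b-m<i$. Hence $T_b\equiv(1-t^{2b-m+1})[m]_t$. So $[t^b]T_b$ is the difference of the coefficients of $t^b$ and $t^{m-1-b}$ in $[m]_t$. These coefficients are equal by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $d-2k=qi+\rho$ with $0\leq\rho<i$, and put $m=i-\rho$ and $c=q+2$. Then $1\leq m\leq i$ and $d+m-(c-1)i=2k$. By \eqref{eq:range}, $c<2^{\,i-2k+2}$. As $c\geq 2$, this also shows that $2k\leq i$. Lemma \ref{lem:coefficient} and Theorem \ref{thm:vanishing} now give
\[
g^{(i)}_k(\Delta)=\dim_K\big(M/(\theta_1,\dots,\theta_{d+c})\big)_k\geq 0.
\]
Finally, if $i\geq 2k+\log_2 d$, then $2^{\,i-2k+2}\geq 4d$, and so \eqref{eq:range} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:edges}]
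The assumption $d\leq 3+(2^{i-2}-2)i$ is \eqref{eq:range} for $k=2$. It holds if $i\geq 5$ and $d\leq 2^i$, because $(i-4)2^{i-2}\geq 2i-3$ for $i\geq 5$.

The Hilbert series of $M$ begins with $1+nt+(n+f_1(\Delta))t^2$. Multiplying by $(1-t)^{D+1}$, we find that
\[
\eta:=[t^2]\ h(\Delta,t)(1-t)^{D+1-d}=f_1(\Delta)-Dn+\binom{D+1}{2}.
\]
Let $q$ and $m$ be as in Lemma \ref{lem:coefficient} with $k=2$. If $m=1$, then $D=d+q+1$ and $g^{(i)}_2(\Delta)=\eta$. If $m\geq 2$, then $D=d+q$, and $g^{(i)}_2(\Delta)$ equals $\eta-1$ for $m=2$ and $\eta$ for $m>2$. The case $m=2$ occurs exactly when $i$ divides $d-2$. Thus $g^{(i)}_2(\Delta)=\eta-\varepsilon$, and the inequality follows from Theorem \ref{thm:main}. By \eqref{eq:vertices}, the sphere $S(i,d,n)$ is defined, and by \eqref{eq:extremal} it attains equality.

For rigidity, note that $n\geq D+1$ by \eqref{eq:vertices}. Consider a generic placement of the vertices in $\R^D$. Its space of affine $2$-stresses is dual to the degree two part of the real face ring modulo the $D$ coordinate forms and $x_1+\cdots+x_n$. The dimension of this space is at least $\eta$, with equality if and only if the framework is infinitesimally rigid; see \cite{Lee} and \cite[Sections 2.3 and 5]{MNZ}. After a generic rescaling of the variables, these $D+1$ forms become generic linear forms.

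Now apply Theorem \ref{thm:vanishing} with $k=2$, $m=1$, and $c=D+1-d$. Its assumptions hold because $(c-1)i\leq d-3$ and $c\leq 2^{i-2}-1$. It shows that in characteristic two, the face ring modulo $D+1$ generic linear forms has dimension $\eta$ in degree two. This graded piece is the cokernel of a matrix whose entries are integer polynomials in the coefficients of the forms. The generic rank of such a matrix in characteristic zero is at least its generic rank in characteristic two. Hence the stress space has dimension at most $\eta$, and the framework is infinitesimally rigid.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:faces}]
Since $2k\leq i$, the right-hand side of \eqref{eq:range} increases when $k$ is decreased. So Theorem \ref{thm:main} gives $g^{(i)}_l(\Delta)\geq 0$ for all $2\leq l\leq k$. By \eqref{eq:expansion} and \eqref{eq:extremal},
\[
h(\Delta,t)-h(S(i,d,n),t)=\sum_{l\geq 2}g^{(i)}_l(\Delta)\,t^lP_{d-2l,i}(t).
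\]
The polynomials $P_{d-2l,i}$ have nonnegative coefficients. Therefore $h_j(\Delta)\geq h_j(S(i,d,n))$ for all $j\leq k$, which implies the inequalities for $f_0,\dots,f_{k-1}$.
\end{proof}

The logarithm in our results comes from the extra $p$ rows required in Proposition \ref{prop:doubling}, which accumulate over about $\log_2 c$ steps. We expect that it is not needed for rigidity, although Example \ref{ex:cross} shows that $i=1$ must be excluded.

\begin{conjecture}
For all $i\geq 2$ and $d\geq 3$, the graph of every sphere in $\CC(i,d)$ is generically rigid in dimension $d+\lfloor (d-3)/i\rfloor$.
\end{conjecture}

\end{document}
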